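# A short proof of the ordered hypergraph removal lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Towsner's removal lemma for ordered, edge-coloured hypergraphs, including the version for infinite forbidden families. We repair a hypergraph by resampling its vertices from an ultraproduct, using one explicit probability density. Fubini's theorem gives the marginals of this density exactly, and the chain rule for entropy bounds the number of edges that change colour.

## 1. Introduction

Fix $k\ge1$ and a finite nonempty set $\Sigma$ of colours. A *pattern* on $[n]=\{1,\dots,n\}$ is a map $G:\binom{[n]}k\to\Sigma$, and we write $|G|=n$. A *copy* of a pattern $P$ in $G$ is a strictly increasing, colour-preserving map $[|P|]\to[n]$. Thus copies are both ordered and induced. A pattern is *$\mathcal P$-free* if it contains no copy of any member of the family $\mathcal P$.

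**Theorem 1** (Towsner [19]). *For every family $\mathcal P$ of patterns, finite or infinite, and every $\varepsilon>0$, there are $\delta>0$ and $M$ with the following property. Suppose that a pattern $G$ on $[n]$ has fewer than $\delta n^{|P|}$ copies of each $P\in\mathcal P$ with $|P|\le M$. Then $G$ can be made $\mathcal P$-free by recolouring fewer than $\varepsilon n^k$ of its $k$-sets.*

The order is not modified. The form stated as the main result of [19] follows at once.

**Corollary 2.** *For every $\varepsilon>0$ there is $\delta>0$ with the following property. In any pattern $G$ on $[n]$, one can recolour fewer than $\varepsilon n^k$ of the $k$-sets so that every pattern $P$ with $|P|<1/\varepsilon$ that occurs afterwards had at least $\delta n^{|P|}$ copies in $G$.*

*Proof.* There are finitely many families of patterns with fewer than $1/\varepsilon$ vertices. Let $\delta$ be the least of the constants that Theorem 1 gives for them. Apply the theorem to the family of those $P$ with $|P|<1/\varepsilon$ that have fewer than $\delta n^{|P|}$ copies in $G$. ∎

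### Previous results

The hypergraph removal lemma is due to Gowers [9] and to Nagle, Rödl, Schacht and Skokan [12, 16]. Induced removal for infinite families was proved by Alon and Shapira [3] for graphs, by Rödl and Schacht [15] for hypergraphs, and by Austin and Tao [4] for directed coloured hypergraphs. Elek and Szegedy [7] developed an ultraproduct approach to such results. These theorems do not keep a vertex order fixed.

Alon, Ben-Eliezer and Fischer [2] proved Theorem 1 for $k=2$; see [5] for an approach through ordered graph limits. Coregliano and Razborov [6] proved a general removal lemma in which the order may be modified.

For general $k$, the only earlier proof I know is Towsner's. It develops nested systems of neighbourhoods and a recursive notion of dense type, and proves a counting theorem for these types by induction. It then chooses coherent representative types, corrects defective configurations, and treats diagonal configurations by Ramsey theory.

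### What is new

The contribution is the proof in Sections 2–4, which needs none of those steps. It rests on two facts.

* An explicit product of weights is a probability density whose marginals are its subproducts (Lemma 4). This identity has no error term and no exceptional cases, and it takes the place of a counting lemma.
* Under this density, the proportion of recoloured edges is bounded by a difference of conditional entropies, which the chain rule shows to be small (Proposition 5).

The inputs are Loeb measure with its Fubini theorem, basic measure theory, and the chain rule. We invoke no regularity, counting or removal lemma, no representation theorem for hypergraph limits or exchangeable arrays, and no Ramsey theorem. Like the proof in [19], ours gives no explicit bounds.

Towsner also proves a version for colourings of infinite measure spaces. Section 5 derives it from the same construction. That section is not needed for Theorem 1 or Corollary 2.

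### Sources of ideas

Repairing a hypergraph from the limit of a sequence of counterexamples is the strategy of Rödl and Schacht [15] and Lovász and Szegedy [11]. The closest precursor of our argument is the level-by-level resampling of Austin and Tao [4]. Lemma 3 is a standard observation; compare [7, 18, 19]. The entropy view of regularity is from Tao [17]. Treating the order as a level of structure below the vertices is from [5, 19]. Resampling the $i$th point at a position in $((i-1)/n,i/n)$ is used for permutations by Garbe, Hladký, Kun and Pekárková [8].

## 2. The limit space

A *graded probability space* consists of a set $\Omega$ and probability spaces $(\Omega^n,\mathcal B_n,\mu_n)$, $n\ge1$, with three properties:

* permuting coordinates preserves $\mathcal B_n$ and $\mu_n$;
* products of measurable sets are measurable;
* Fubini's theorem holds: for $B\in\mathcal B_{m+n}$, almost all sections $B_x$ lie in $\mathcal B_n$, and $\mu_{m+n}(B)=\int\mu_n(B_x)\,d\mu_m(x)$.

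The σ-algebra $\mathcal B_n$ may be larger than the product σ-algebra. We work with such a space and the following data:

* algebras $\mathcal A_j$ generating $\mathcal B_j$;
* a colouring $\rho:\Omega^k\to\Sigma$ whose colour classes lie in $\mathcal A_k$;
* a measurable linear order $<$ on $\Omega$;
* a uniformly distributed *position* $t:\Omega\to[0,1]$ such that $t(x)<t(y)$ implies $x<y$ for almost all $(x,y)$.

For $x\in\Omega^n$ put $t(x)=(t(x_1),\dots,t(x_n))$, which is uniform on $[0,1]^n$. For $f\subseteq[n]$ let $x_f$ be the subtuple indexed by $f$, listed in increasing order of indices.

A pattern $P$ on $[n]$ is *positive* if
$$\mu_n\{x:\ x_1<\dots<x_n\text{ and }\rho(x_e)=P(e)\text{ for all }k\text{-sets }e\}>0 .$$
Coordinate projections preserve measure, so every pattern that occurs in a positive pattern is positive.

**The ultraproduct.** Let $G_m$ be patterns on $[n_m]$ with $n_m\to\infty$. Identify sets with increasing tuples, and extend $G_m$ arbitrarily to $[n_m]^k$. Take a nonprincipal ultrafilter $\mathcal U$, and let $(\Omega,<,\rho)$ be the ultraproduct of the structures $([n_m],<,G_m)$.

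Let $\mathcal A_j$ consist of the *internal* sets, that is, the ultraproducts $A$ of sets $A_m\subseteq[n_m]^j$. The formula $\mu_j(A)=\lim_{\mathcal U}|A_m|/n_m^j$ extends to a measure on $\mathcal B_j=\sigma(\mathcal A_j)$, the Loeb measure. These measures form a graded probability space [10, 7]. (Fubini's theorem passes from finite sets to internal sets, and then to $\mathcal B_j$ by the monotone class theorem.) The position of the point represented by $(v_m)$ is $\lim_{\mathcal U}v_m/n_m$.

**Lower-order information.** Let $\mathcal C_1=\sigma(t)$. For $j\ge2$, let $\mathcal C_j\subseteq\mathcal B_j$ be the σ-algebra generated by the sets
$$\{x:\ x_{[j]\setminus\{i\}}\in A\},\qquad i\in[j],\quad A\in\mathcal B_{j-1}.$$

**Lemma 3.** *Let $\emptyset\ne f\subseteq[n]$, and let $h\ge0$ be measurable on $\Omega^{|f|}$. Let $R(x)$ be a finite product of nonnegative measurable factors, each a function either of a single position $t(x_i)$ or of a subtuple $x_g$ with $g\not\supseteq f$. Then*
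$$\int h(x_f)R(x)\,d\mu_n=\int \mathbb E[h\mid\mathcal C_{|f|}](x_f)\,R(x)\,d\mu_n .$$

*Proof.* Fix the coordinates outside $f$. For almost every choice, each factor of $R$ becomes a $\mathcal C_{|f|}$-measurable function of $x_f$. The two integrals over $x_f$ therefore agree. Apply Fubini's theorem. ∎

## 3. Resampling

A *face* of $[n]$ is a nonempty subset of size at most $k$. *Label maps* are maps $\ell_j:\Omega^j\to\Lambda_j$, $1\le j\le k$, where $\Lambda_j$ is finite and the level sets of $\ell_j$ lie in $\mathcal A_j$. We always take $\Lambda_k=\Sigma$ and $\ell_k=\rho$.

A *labelling* $a$ of $[n]$ assigns an element $a(f)\in\Lambda_{|f|}$ to every face $f$. Its restriction to a $k$-set $e$, read in increasing order, is a labelling $a|e$ of $[k]$. Each $x\in\Omega^k$ also determines a labelling $L(x)$ of $[k]$, namely $f\mapsto\ell_{|f|}(x_f)$.

Given a labelling of $[n]$, we want to sample $n$ points of $\Omega$ that imitate it. Informally, we go through the faces from small to large and condition each to have its prescribed label, doing nothing when this is impossible. Formally, for $c\in\Lambda_j$ define functions on $\Omega^j$ by
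$$p_{j,c}=\Pr(\ell_j=c\mid\mathcal C_j),\qquad
w_{j,c}=\begin{cases}\mathbf 1_{\{\ell_j=c\}}/p_{j,c}&\text{where }p_{j,c}>0,\\ 1&\text{where }p_{j,c}=0.\end{cases}$$
Then
$$\mathbb E[w_{j,c}\mid\mathcal C_j]=1.\tag{1}$$
For a labelling $a$ of $[n]$, nonempty open intervals $I_1,\dots,I_n\subseteq[0,1]$, and $S\subseteq[n]$, put
$$D_S(x_S)=\prod_{i\in S}\frac{\mathbf 1_{\{t(x_i)\in I_i\}}}{|I_i|}\ \prod_{\text{faces }f\subseteq S}w_{|f|,a(f)}(x_f).$$

**Lemma 4.** *$D_{[n]}$ is a probability density on $\Omega^n$. Under it, $x_S$ has density $D_S$.*

*Proof.* Consider $\int u(x_S)D_{[n]}(x)\,d\mu_n$ for a measurable $u\ge0$. Among the faces not contained in $S$ whose weights remain in the integrand, take a largest one, $f$. Neither $S$ nor any other remaining face contains $f$. By Lemma 3 and (1), deleting the weight of $f$ does not change the integral.

Repeat until only faces inside $S$ remain, and then integrate out the coordinates outside $S$. The result is $\int uD_S$. The case $S=\emptyset$, $u=1$ gives total mass $1$. ∎

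We now choose the label maps so that the imitation usually succeeds. Write $I_e=\prod_{i\in e}I_i$.

**Proposition 5.** *For every $\varepsilon>0$ there are label maps, and Borel functions $F_\lambda:[0,1]^k\to[0,1]$ indexed by the labellings $\lambda$ of $[k]$, with the following properties.*

**(a)** *For every $n$, every labelling $a$ of $[n]$, and all nonempty open intervals $I_1<\dots<I_n$ in $[0,1]$, there is a random positive pattern $P$ on $[n]$ such that*
$$\Pr\big(P(e)=a(e)\big)\ \ge\ \frac1{|I_e|}\int_{I_e}F_{a|e}\qquad\text{for every $k$-set }e .$$

**(b)** $\displaystyle\int F_{L(x)}(t(x))\,d\mu_k(x)>1-\varepsilon$.

*Proof.* For a finite-valued random variable $X$ with $p_c=\Pr(X=c\mid\mathcal C)$, the conditional entropy is
$$\mathrm H(X\mid\mathcal C)=-\mathbb E\log p_X=-\mathbb E\sum_cp_c\log p_c .$$
Logarithms are natural. The entropy is finite, and $p_X>0$ almost surely.

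*The label maps.* Put $\partial_1=t$ and, for $j\ge2$, put $\partial_j(x)=(\ell_{j-1}(x_{[j]\setminus\{i\}}))_{i\in[j]}$. Starting from $\ell_k=\rho$, choose $\ell_{k-1},\dots,\ell_1$ in turn so that
$$\mathrm H(\ell_j\mid\partial_j)\le \mathrm H(\ell_j\mid\mathcal C_j)+2^{-k}\varepsilon\qquad(1\le j\le k).\tag{2}$$
For $j=1$ this is automatic. For $j\ge2$, as $\ell_{j-1}$ varies, the finite algebras $\sigma(\partial_j)$ form a directed family that generates $\mathcal C_j$. Hence $\Pr(\ell_j=c\mid\partial_j)$ can be made arbitrarily close to $p_{j,c}$ in $L^2$, for all $c$ at once. Since $z\log z$ is uniformly continuous on $[0,1]$, this gives (2).

*The functions $F_\lambda$.* On $\Omega^k$ define
$$W_\lambda(x)=\prod_{\emptyset\ne f\subseteq[k]}w_{|f|,\lambda(f)}(x_f),\qquad
F_\lambda(t)=\mathbb E\big[\mathbf 1_{\{L=\lambda\}}W_\lambda\,\big|\,t\big].$$
By Lemma 4, if $x$ has density $D_{[n]}$ and $e$ is a $k$-set, then
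$$\Pr\big(L(x_e)=a|e\big)=\frac1{|I_e|}\int_{I_e}F_{a|e}.\tag{3}$$
Taking $n=k$ shows that $F_\lambda$ has average at most $1$ on every box. So we may take $0\le F_\lambda\le1$.

*Proof of (a).* Draw $x$ with density $D_{[n]}$ and put $P(e)=\rho(x_e)$. Almost surely $t(x_i)\in I_i$ for all $i$, so $x_1<\dots<x_n$. The increasing tuples whose pattern is not positive form a finite union of $\mu_n$-null sets. Hence $P$ is almost surely positive. The event in (3) implies $P(e)=a(e)$, which gives the bound.

*Proof of (b).* Put $q_\lambda(t)=\Pr(L=\lambda\mid t)$, with all expectations now taken under $\mu_k$. Then
$$\mathbb E\,F_L(t)=\sum_\lambda\mathbb E\big[q_\lambda(t)F_\lambda(t)\big]=\mathbb E\big[q_L(t)\,W_L\big].$$
Almost surely, the factor of $W_L$ at a face $f$ is $1/p_{|f|,c}(x_f)$, where $c=\ell_{|f|}(x_f)$. The inequality $z\ge1+\log z$ therefore gives
$$\mathbb E\,F_L(t)\ \ge\ 1-\mathrm H(L\mid t)+\sum_{\emptyset\ne f\subseteq[k]}\mathrm H(\ell_{|f|}\mid\mathcal C_{|f|}).$$
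Given $t$, reveal the labels of the faces in order of size. When $f$ is reached, $\partial_{|f|}(x_f)$ is already known. Since conditioning reduces entropy, the chain rule gives
$$\mathrm H(L\mid t)\le\sum_{\emptyset\ne f\subseteq[k]}\mathrm H(\ell_{|f|}\mid\partial_{|f|}).$$
There are $2^k-1$ faces, so (2) yields $\mathbb E\,F_L(t)>1-\varepsilon$. ∎

## 4. Proof of Theorem 1

Suppose that the theorem fails for $\mathcal P$ and $\varepsilon$. Then for each $m$ there is a pattern $G_m$ on some $[n_m]$ such that:

* $G_m$ has fewer than $n_m^{|P|}/m$ copies of each $P\in\mathcal P$ with $|P|\le m$;
* every $\mathcal P$-free pattern on $[n_m]$ differs from $G_m$ on at least $\varepsilon n_m^k$ of the $k$-sets.

In particular $G_m$ contains some $P\in\mathcal P$, so either $n_m>m$ or $n_m^{n_m}>m$. Thus $n_m\to\infty$. Form the ultraproduct of Section 2. No member of $\mathcal P$ is positive, so **every positive pattern is $\mathcal P$-free**.

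Apply Proposition 5. Each $\ell_j$ has internal level sets, so it is the ultraproduct of maps $\ell_j^m:[n_m]^j\to\Lambda_j$, and we may take $\ell_k^m=G_m$. For $v\in[n_m]^k$, let $L^m(v)$ be the labelling $f\mapsto\ell^m_{|f|}(v_f)$ of $[k]$, and let
$$Q_v=\prod_{i=1}^k\Big(\frac{v_i-1}{n_m},\frac{v_i}{n_m}\Big).$$

Use part (a) with $n=n_m$, $a(f)=\ell^m_{|f|}(f)$ and $I_i=((i-1)/n_m,i/n_m)$. The resulting random pattern is $\mathcal P$-free, so it differs from $G_m$ on at least $\varepsilon n_m^k$ of the $k$-sets. Take expectations, and add the nonnegative terms for tuples $v$ that are not increasing. This gives
$$\varepsilon\ \le\ \sum_{v\in[n_m]^k}\int_{Q_v}\big(1-F_{L^m(v)}\big).\tag{4}$$

For each $\lambda$ and each bounded Borel function $g$ on $[0,1]^k$, we have
$$\lim_{\mathcal U}\sum_{v:\,L^m(v)=\lambda}\int_{Q_v}g\ =\ \int\mathbf 1_{\{L(x)=\lambda\}}\,g(t(x))\,d\mu_k(x).\tag{5}$$
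Indeed, suppose first that $g$ is the indicator of a box $B$. The boundary of $B$ is null, so both sides equal the limiting proportion of tuples $v$ with $L^m(v)=\lambda$ and $v/n_m\in B$. The general case follows because both sides are linear in $g$ and bounded in absolute value by $\|g\|_1$, and step functions are dense in $L^1$.

Apply (5) with $g=1-F_\lambda$ and sum over $\lambda$. The right side of (4) tends along $\mathcal U$ to $1-\mathbb E\,F_L(t)$, which is less than $\varepsilon$ by part (b). This is a contradiction. ∎

## 5. The measure-theoretic form

**Theorem 6.** *Let $\Omega$ be a graded probability space in which points are null. Let $<$ be a measurable linear order on $\Omega$, and let $\rho:\Omega^k\to\Sigma$ be measurable. Call a colouring $\rho'$ of the increasing $k$-tuples a* repair *if every pattern that occurs in $\rho'$ is positive for $\rho$.*

**(i)** *There is a repair that agrees with $\rho$ outside a null set.*

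**(ii)** *Let $\mathcal A_j$ be algebras generating $\mathcal B_j$. Suppose that $\mathcal A_k$ contains the colour classes of $\rho$, and that $\mathcal A_1$ contains finite partitions of $\Omega$ into intervals of arbitrarily small measure. For every $\varepsilon>0$ there is a repair $\rho'$ that differs from $\rho$ on a set of measure less than $\varepsilon$, and is determined by finitely many conditions of the form $x_f\in A$ with $A\in\mathcal A_{|f|}$.*

Part (i) gives the version in the introduction of [19], with measurability in the completion. Part (ii) gives the version in its body, where the repair must be built from prescribed algebras.

The assumption that $\mathcal A_j$ generates $\mathcal B_j$ is used only for (2). There it suffices that, for $j\ge2$ and $A\in\mathcal A_j$, the function $\Pr(A\mid\mathcal C_j)$ has a version measurable with respect to the cylinders over $\mathcal A_{j-1}$. So (ii) also holds under this weaker assumption. It is the property of the countable approximating algebras that the counting arguments of [19] use implicitly.

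Part (i) follows the density-point and compactness method of Petrov [14]. Part (ii) uses random representatives and a Ramsey step, as in [19].

### Preparation

Let $t(x)$ be the outer measure of $\{y:y<x\}$. This function is nondecreasing. By Fubini it agrees off a null set with a measurable function, which we use in integrals. Ties between coordinates are null, so symmetry gives $\int t^r\,d\mu_1=1/(r+1)$ for all integers $r\ge0$. Hence $t$ is uniform, and Sections 2 and 3 apply. For (i), take $\mathcal A_j=\mathcal B_j$ and any $\varepsilon>0$.

Let $\ell^r_j$, $L^r$, $F^r_\lambda$ be given by the construction in Proposition 5, with error $\varepsilon/2$ for $r=0$ and error $2^{-r}$ for $r\ge1$.

Put $Z=\{0,1\}^{\mathbb N}$. Choose measurable maps $\tau_j:\Omega^j\to Z$, for $j=k,\dots,1$, such that:

* $\tau_j$ records all the labels $\ell^r_j$, $r\ge0$;
* the conditional law of $\tau_j$ given $\mathcal C_j$ is a Borel function $\kappa_j$ of $(\tau_{j-1}(x_{[j]\setminus\{i\}}))_{i\in[j]}$ if $j\ge2$, and of $t(x)$ if $j=1$.

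This is possible because the conditional law is determined by countably many $\mathcal C_j$-measurable functions. For $j\ge2$ these involve only countably many sets in $\mathcal B_{j-1}$, and we let $\tau_{j-1}$ record membership in those sets too.

We regard the labels, including $\rho=\ell_k^r$, as functions on $Z$. For $x\in\Omega^k$ put
$$T(x)=\big(t(x),\ (\tau_{|f|}(x_f))_{\emptyset\ne f\subseteq[k]}\big).$$
Call a point $(s,z)$ of the target space *good* if $s\in(0,1)^k$ is a Lebesgue point of every $F^r_\lambda$, and $F^r_{L^r(z)}(s)\to1$ as $r\to\infty$. We have $\sum_r\mathbb E[1-F^r_{L^r}(t)]<\infty$. Together with the Lebesgue differentiation theorem, this shows that $T(x)$ is good almost surely.

**Lemma 7.** *Let $s_1\le\dots\le s_n$ lie in $[0,1]$, and let $z_f\in Z$ for each face $f$ of $[n]$. There is a positive pattern $P$ on $[n]$ with $P(e)=\rho(z_e)$ for every $k$-set $e$ such that $(s_e,(z_f)_{f\subseteq e})$ is good.*

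*Proof.* For large $r$, the labelling $a(f)=\ell^r_{|f|}(z_f)$ satisfies $F^r_{a|e}(s_e)>1-n^{-k}$ for all these $e$. Fix such an $r$. For $0<\gamma<1$, take the intervals
$$I_i=(1-\gamma)s_i+\gamma\cdot\big(\tfrac{i-1}n,\tfrac in\big).$$
They satisfy $I_1<\dots<I_n$, and $I_i$ has length $\gamma/n$ and lies within $\gamma$ of $s_i$. By the Lebesgue point property, for small $\gamma$ the average of $F^r_{a|e}$ over $I_e$ also exceeds $1-n^{-k}$. Apply Proposition 5(a) and a union bound. ∎

### Proof of (i)

For $y_1<\dots<y_n$ in $\Omega$, apply Lemma 7 with $s_i=t(y_i)$ and $z_f=\tau_{|f|}(y_f)$. It gives a positive pattern on these points that agrees with $\rho$ wherever $T$ is good. Positivity passes to subpatterns. By compactness of $\Sigma^{\binom\Omega k}$, a single colouring does this for all finite subsets of $\Omega$. ∎

### Proof of (ii)

Partition $\Omega$ into intervals $J_1<\dots<J_N$ from $\mathcal A_1$, merging null intervals into their neighbours. Let $K_1<\dots<K_N$ be consecutive open intervals in $[0,1]$ with $|K_b|=\mu_1(J_b)$. Almost surely, $x\in J_b$ if and only if $t(x)\in K_b$.

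Let $\bar F_\lambda$ be obtained by averaging $F^0_\lambda$ over each box $K_{b_1}\times\dots\times K_{b_k}$. As the mesh tends to $0$, we have $\bar F_\lambda\to F^0_\lambda$ in $L^1$. Choose the partition so fine that
$$\mathbb E\,\bar F_{L^0}(t)>1-\varepsilon/2,\tag{6}$$
and so that the $k$-tuples with two coordinates in the same $J_b$ have measure less than $\varepsilon/2$.

A *diagram* is a finite ordered set with a labelling from the label sets of $\ell^0_1,\dots,\ell^0_k$, together with a nondecreasing *index* map to $[N]$. Isomorphic diagrams are identified. Every finite subset of $\Omega$ is a diagram, through the maps $\ell^0_j$ and the intervals $J_b$.

A *$j$-cell* is a diagram with $j$ points. It is *spread* if its indices are distinct. A *rule* $\psi$ assigns a colour to each $k$-cell, and so turns each diagram $X$ into a pattern $\psi(X)$. We will find a rule for which every $\psi(X)$ is positive.

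**Spread cells.** Choose $s_b\in K_b$ uniformly and independently. Then, for $j=1,\dots,k$, choose $z_C\in Z$ for each $j$-cell $C$, independently given the choices at lower levels, from the following law. Evaluate $\kappa_j$ at the points already chosen for the $(j-1)$-subsets of $C$, or at $s_b$ if $C$ is a single point of index $b$. Condition this law on $\ell^0_j$ being the label of the top face of $C$, provided that this event has positive probability.

Let $C$ be a spread $k$-cell, with labelling $\lambda$ and indices $b_1<\dots<b_k$. We claim that
$$R_C=\big((s_{b_i})_{i\in[k]},\ (z_{C|f})_{\emptyset\ne f\subseteq[k]}\big)$$
has the law of $T(x)$, where $x$ has the density $D_{[k]}$ built from $\lambda$ and the intervals $K_{b_i}$.

To check this, list the faces in order of size. Integrate $D_{[k]}$ against a product of nonnegative test functions of the individual positions and of the values $\tau_{|g|}(x_g)$, for faces $g$ up to a given face $f$. By Lemma 3 and (1), we may delete the weights of the later faces, largest first. By Lemma 3 again, we may replace the factor $w_{|f|,\lambda(f)}\,u(\tau_{|f|})$ at $f$, where $u$ is its test function, by its conditional expectation. This expectation is the integral of $u$ against the conditioned law just described.

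Thus, under $D_{[k]}$, the positions are independent and uniform in the $K_{b_i}$, and each $\tau_{|f|}(x_f)$ has that conditional law given the earlier data. The same is true of $R_C$, because distinct faces of a spread cell induce distinct cells. This proves the claim.

It follows that $R_C$ is almost surely good. Put $\varphi(C)=\rho(z_C)$. By (3), the probability that $\varphi(C)=\lambda([k])$ is at least the value of $\bar F_\lambda$ on $\prod_iK_{b_i}$. By (6), the increasing tuples $x$ whose cell $C$ is spread and has $\varphi(C)\ne\rho(x)$ have expected measure less than $\varepsilon/2$.

Fix an outcome in which this measure is less than $\varepsilon/2$ and every $R_C$ is good. Applying Lemma 7 to the chosen points gives:

> (∗) Every diagram carries a positive pattern that agrees with $\varphi$ on its spread $k$-subsets.

**The remaining cells.** We use the ordered Ramsey theorem of Abramson–Harrington [1] and Nešetřil–Rödl [13]:

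> Fix finite label sets for faces of sizes $1,\dots,k$. For every labelled finite ordered set $X$ there is another, $Y$, with the following property. For every $\Sigma$-colouring of the $k$-subsets of $Y$, there is an order- and label-preserving copy of $X$ in which isomorphic $k$-subsets have the same colour.

This also holds for diagrams. Treat the index as part of the vertex label, and then sort $Y$ by index, keeping the order within each index class. Sorting preserves every copy of a diagram.

Suppose that each of the finitely many rules $\psi$ extending $\varphi$ has a diagram $X_\psi$ for which $\psi(X_\psi)$ is not positive. Let $X$ be a diagram containing all the $X_\psi$: concatenate them, fill in the missing labels arbitrarily, and sort by index. Take $Y$ from the Ramsey theorem and colour it by (∗). On the resulting copy of $X$, the colouring equals $\psi(X)$ for some rule $\psi$ extending $\varphi$. Then $\psi(X_\psi)$ occurs in a positive pattern, a contradiction.

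So some rule $\psi$ extending $\varphi$ makes every $\psi(X)$ positive. Let $\rho'(x)$ be the value of $\psi$ on the cell of $x$. This is a repair of the required form, and it differs from $\rho$ on a set of measure less than $\varepsilon/2+\varepsilon/2$. ∎
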